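# Energy levels of the fractional Schrödinger equation in the Earth's gravitational field above a nonlocal mirror: non-degeneracy, a quantization law and the effect of a minimal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study a particle with kinetic energy $|p|^{2\alpha}$, $1<2\alpha\le2$, that falls onto an impenetrable mirror, and we treat the nonlocal boundary condition exactly. First, we prove that the levels are discrete and non-degenerate, with or without a minimal length, and that the momentum matrix elements are exactly the inverse level differences. Second, we map the problem onto Laplace's equation in a wedge and derive a quantization law with a mirror phase and four further explicit terms. One of these terms alternates with the level number and is absent in ordinary quantum mechanics. The law shows that the accepted formula for the levels, in terms of zeros of a fractional Airy function, is wrong by $(1-\alpha)/4$ of a level spacing. The continuum of bound states reported for this system does not exist. Moreover, a minimal length does shift the levels, and we obtain the shift to second order.

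## 1 Introduction

Fractional quantum mechanics replaces Brownian paths by Lévy flights, and the kinetic energy $p^2/2m$ by $D_{2\alpha}|p|^{2\alpha}$ [2]. A particle above a mirror in the Earth's gravitational field is a natural test of the theory, because its bound states have been observed with neutrons [3]. Two different spectra have been proposed for this system.

Dong and Xu [4] solve the equation on the whole line and ask the solution to vanish at the height of the mirror. Their discrete levels are reproduced in Laskin's review [2], and the method is extended in [5]. Zhang, Yang, Wei and Luo [1] use the Riemann–Liouville derivative and count free constants. They conclude that for $2\alpha\ne2$ all energies are degenerate bound states in the continuum (BICs), and that a minimal length causes no energy shift. However, a nonlocal operator feels the whole region below the mirror, and a condition at one point is not enough. This was pointed out for the square well in [6].

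We write $a=2\alpha$ and treat the problem in four steps.

(a) We define the Hamiltonian by its quadratic form, so that wave functions vanish everywhere below the mirror.

(b) We translate eigenfunctions away from the mirror. This gives an exact balance of forces, and from it non-degeneracy and a lower bound on all gaps (Theorem 1).

(c) We transform each eigenfunction into a harmonic function in a wedge of angle $\pi/a$. On one side of the wedge the problem obeys a maximum principle, which controls the errors in a saddle-point calculation.

(d) We fix the numbering of the levels by a trace formula, and obtain the quantization law (Theorem 2).

The quantization law is our main result. The closest rigorous work concerns the square well without a potential. Kwaśnicki found the generalized eigenfunctions on the half-line and their phase $(2-a)\pi/8$ [7], and deduced two-term asymptotics on an interval [8]. Zhang [9] recently obtained three terms, including an alternating one, and named operators with potentials as a direction for further work. These proofs join two half-line eigenfunctions of equal wave number. In a gravitational field the wave number varies and vanishes at the turning point, exactly where $|p|^a$ is not smooth. To our knowledge, neither the quantization law nor the reduction to a wedge has been obtained before.

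Several ingredients have precedents. The balance of forces is an identity of Pohozaev type [10], and such identities give simplicity of eigenvalues in bounded domains [11, 12]. Our special function in the wedge is a sloping-beach wave of the kind used for Steklov problems in [13]. Water waves were used for $a=1$, in position space, in [14]. The rotation of Wiener–Hopf factors in Appendix B follows an idea of [15], and a trace is used to count levels in [8].

Finally, we add the minimal-length term of [1] without expanding in it. The levels remain discrete and simple, and they move by an amount linear in the minimal length (Theorem 3).

## 2 Earth's gravitational field

### 2.1 The Hamiltonian with a nonlocal mirror

Let $1<a\le2$. Including the minimal-length correction of [1], with parameter $\beta\ge0$, the Hamiltonian above the mirror is
$$D_a\big(|p|^a+a\beta|p|^{a+2}\big)+mgz. \tag{2.1}$$
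We put $z=z_0x$ and measure energy in units of $mgz_0$, where
$$z_0=\Big(\frac{D_a\hbar^a}{mg}\Big)^{1/(a+1)},\qquad \ell=\frac{\hbar\sqrt{a\beta}}{z_0}. \tag{2.2}$$
With $\hat f(k)=(2\pi)^{-1/2}\int e^{-ikx}f\,dx$, define
$$T_\ell(f,\varphi)=\int_{\mathbb R}|k|^a(1+\ell^2k^2)\overline{\hat f}\,\hat\varphi\,dk,\qquad Q_\ell(f,\varphi)=T_\ell(f,\varphi)+\int_0^\infty x\bar f\varphi\,dx. \tag{2.3}$$
The domain of $Q_\ell$ consists of the $f\in L^2(\mathbb R)$ that vanish for $x<0$ and have $Q_\ell(f,f)<\infty$. This form is closed and has $C_c^\infty(0,\infty)$ as a core. It is the monotone limit of the forms in which the mirror is a step of increasing height.

We call the associated self-adjoint operator $H_\ell$. We write $T$ for the operator of the form $T_0$ on $L^2(0,\infty)$, which is the fractional Laplacian with zero exterior condition. For $a<2$ its jump kernel is $J_a|x-y|^{-1-a}$, where
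$$J_a=\pi^{-1}\Gamma(1+a)\sin(\pi a/2).$$

Both $|k|^a$ and $x$ tend to infinity, so $H_\ell$ has compact resolvent by Rellich's criterion. Its spectrum is a sequence of positive eigenvalues $E_n$, with real normalized eigenfunctions $\psi_n$.

### 2.2 Wave functions and energy levels

**Theorem 1.** *Let $1<a\le2$ and $\ell\ge0$. Every eigenvalue of $H_\ell$ is simple. The signs of the $\psi_n$ can be chosen so that*
$$\langle\psi_j,\psi_n'\rangle=\frac1{E_j-E_n}\quad(j\ne n),\qquad \sum_{j\ne n}\frac1{(E_j-E_n)^2}=\|\psi_n'\|^2. \tag{2.4}$$
*Moreover, $E_{n+1}-E_n\ge C^{-1}E_n^{-1/a}$ for all $n$, where $C$ depends only on $a$.*

*Proof.* Let $\psi,\varphi$ be real eigenfunctions with eigenvalues $E,E'$. For $\tau>0$ put $\psi_\tau=\psi(\cdot-\tau)$ and $\Delta_\tau\psi=\psi_\tau-\psi$. Both lie in the form domain, and
$$Q_\ell(\psi_\tau,\varphi_\tau)=Q_\ell(\psi,\varphi)+\tau\langle\psi,\varphi\rangle.$$
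The eigenvalue equations therefore give
$$Q_\ell(\Delta_\tau\psi,\Delta_\tau\varphi)=\tau\langle\psi,\varphi\rangle-E\langle\psi,\Delta_\tau\varphi\rangle-E'\langle\Delta_\tau\psi,\varphi\rangle. \tag{2.5}$$
Appendix A shows that $x\psi\in L^2$, and that $\|\psi'\|\le CE^{1/a}\|\psi\|$. Hence the potential part of the left side is at most $\|\Delta_\tau\psi\|\,\|x\Delta_\tau\varphi\|=o(\tau)$.

For the kinetic part we use the Fourier multipliers
$$M=(ik)^{a/2}(1+i\ell k),\qquad N=(1+ik)^{a/2}(1+i\ell k).$$
The function $v=M\psi$ vanishes for $x<0$ by the Paley–Wiener theorem, and $T_\ell(\psi,\varphi)=\langle M\psi,M\varphi\rangle$. The eigenvalue equation says that $\bar Mv-(E-x)\psi$ is supported in $x\le0$. The operator $\bar N^{-1}$ preserves this property, since it is a convolution with a function supported in $x\le0$. Thus, on $x>0$,
$$v=\tilde v:=\bar N^{-1}\big[(E-x)\psi\big]+(1-\bar M/\bar N)v.$$

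Since $1-\bar M/\bar N=O((1+|k|)^{-1})$, we have $\tilde v\in H^{a/2}(\mathbb R)$. So $\tilde v$ is continuous and $\|\Delta_\tau\tilde v\|^2=O(\tau^a)=o(\tau)$. Put $b(\psi)=v(0+)$. The function $\Delta_\tau v$ equals $-\tilde v$ on $(0,\tau)$ and $\Delta_\tau\tilde v$ on $(\tau,\infty)$. Dividing (2.5) by $\tau$ and letting $\tau\to0$, we obtain
$$b(\psi)b(\varphi)=\langle\psi,\varphi\rangle+(E-E')\langle\psi,\varphi'\rangle. \tag{2.6}$$

In particular $b(\psi)^2=\|\psi\|^2$: the force exerted by the mirror equals the weight of the particle. The linear functional $b$ is therefore injective on each eigenspace, which proves simplicity. Choosing $b(\psi_n)=1$ gives the first identity in (2.4), and Parseval's formula gives the second. The second implies $(E_{n+1}-E_n)^{-1}\le\|\psi_n'\|\le CE_n^{1/a}$. ∎

We now locate the levels.

**Theorem 2.** *Let $1<a\le2$ and $\ell=0$. Put*
$$\Lambda_n=\frac{(a+1)\pi}{a}\Big(n-\frac12+\frac a8\Big),\qquad c_1=\frac{(a-1)(2a+1)}{24a},\qquad c_2=\frac{(a^2-1)(2a+1)}{24a^2}\cot\frac\pi a .$$
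*Then, as $n\to\infty$,*
$$\boxed{E_n=\Lambda_n^{\frac a{a+1}}\left[1+\frac{c_1}{\Lambda_n^2}+(-1)^n\frac{2\sqrt\pi\,J_a}{\Lambda_n^{a+3/2}}+\frac{c_2}{\Lambda_n^3}-\frac{\pi J_a^2}{2(a+1)\Lambda_n^{2a+1}}+O\big(n^{-\min(4,\,a+5/2)}\big)\right].} \tag{2.7}$$

For $a=2$ we have $J_a=c_2=0$ and $c_1=5/48$, so (2.7) is the classical expansion of the zeros of the Airy function [16]. For $a<2$ the proof occupies Appendices B–D.

Its starting point is an exact statement. The transform of an eigenfunction in the eigenbasis of $T$ is the boundary value of a bounded harmonic function $U(k)$ in the wedge $0<\arg k<\pi/a$, and
$$U=0\ \text{ on }\arg k=\pi/a,\qquad \partial_{\rm n}U=(E-k^a)U\ \text{ on }k>0. \tag{2.8}$$
Here $\partial_{\rm n}$ is the outward normal derivative. The nonlocal problem thus becomes a local one, and the dimension of the Lévy path sets the angle of the wedge.

### 2.3 Bound states in the continuum and ultralight particles

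Theorem 1 excludes BICs and degeneracy for every dimension $a$ and every mass. The Riemann–Liouville operator used in [1] is not symmetric, so it needs a separate argument. In Appendix E we show that its bound-state energies are also isolated and non-degenerate.

Next we compare (2.7) with [2, 4]. In our units the levels given there are the zeros of
$$\int_0^\infty\cos\big(k^{a+1}/(a+1)-Ek\big)\,dk.$$
By stationary phase, these zeros satisfy $\frac a{(a+1)\pi}E^{1+1/a}\in\mathbb Z-\frac14+o(1)$. For the true levels the same quantity is $n-\frac14-\frac{2-a}8+o(1)$. So for $a<2$ at most finitely many of those zeros are eigenvalues, and the error tends to $(2-a)/8$ of a spacing.

The term with $(-1)^n$ displaces even levels upward and odd levels downward. It is linear in the jump constant $J_a$ and can be read as the amplitude of a single Lévy flight between the mirror and the turning point. It occurs for every $1<a<2$, and it is a signature of fractional dynamics that can take the place of the BIC criterion proposed in [1].

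The mass enters only through the unit of energy. With the choice $D_a=c^{2-a}/(am^{a-1})$ made in [1], where $c$ is the speed of light, the physical levels for $\beta=0$ are
$$\mathcal E_n=\big(mc^{2-a}(\hbar g)^a/a\big)^{1/(a+1)}E_n .$$
Lighter particles have denser levels, with spacings proportional to $m^{1/(a+1)}$. By (2.7), the spectrum determines both the dimension and the mass:
$$2^{a/(a+1)}=\lim_{n\to\infty}\frac{\mathcal E_{2n}}{\mathcal E_n},\qquad m=\frac a{c^{2-a}(\hbar g)^a}\lim_{n\to\infty}\frac{\mathcal E_n^{a+1}}{\Lambda_n^a}.$$

### 2.4 The minimal length

A continuum of bound states has also been claimed for the minimal-length equation with $a=2$ [17]. Theorem 1 excludes it for the Hamiltonian (2.3). We now compute the shift of the levels.

**Theorem 3.** *Let $1<a\le2$, and let $E_n,\psi_n$ refer to $\ell=0$. For fixed $n$, as $\ell\to0$,*
$$E_n(\ell)=E_n+\ell+\ell^2\int_0^\infty(E_n-x)\,\psi_n'(x)^2\,dx+o(\ell^2). \tag{2.9}$$

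*Proof.* Let $\psi$ be the $n$th normalized eigenfunction of $H_\ell$. Define $\eta=(1+\ell\partial_x)^{-1}\psi_n$, the convolution of $\psi_n$ with $\ell^{-1}e^{-x/\ell}1_{x>0}$. It lies in the domain of $Q_\ell$, and $\psi_n=\eta+\ell\eta'$.

Since $|1+i\ell k|^2=1+\ell^2k^2$, we have $T_\ell(\psi,\eta)=T_0(\psi+\ell\psi',\psi_n)$. Inserting the two eigenvalue equations gives
$$\int(E_n(\ell)-x)\psi\eta=\int(E_n-x)(\psi+\ell\psi')(\eta+\ell\eta').$$
The cross terms contribute $\ell\int(E_n-x)(\psi\eta)'=\ell\int\psi\eta$. We obtain the exact identity
$$\big(E_n(\ell)-E_n-\ell\big)\langle\psi,\eta\rangle=\ell^2\int(E_n-x)\psi'\eta'. \tag{2.10}$$

The min–max principle, applied on the common core, gives $E_n(\ell)\to E_n$. The functions $\psi$ are bounded in the norm of $Q_0$, hence relatively compact in $L^2$, and each limit point is an eigenfunction for $E_n$. By simplicity we may choose signs so that $\psi\to\psi_n$.

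By Appendix A, $\psi'$ is bounded in $L^2$, so $\psi'\to\psi_n'$ weakly. Also $x\psi_n'\in L^2$, so $(E_n-x)\eta'\to(E_n-x)\psi_n'$ strongly. Finally $\langle\psi,\eta\rangle\to1$, and (2.9) follows. ∎

In physical units the leading shift is $mg\hbar\sqrt{a\beta}$, as if the mirror were raised by $\hbar\sqrt{a\beta}$. This is a boundary-layer effect like that of a clamped stiff string [18], and it relies on the mirror being the limit of a high step.

The leading shift is common to all levels, so transition frequencies change only at order $\beta$. For $a=2$ the integral in (2.9) equals $E_n^2/5$, which is the known perturbative term [19].

## 3 Conclusion

The fractional quantum bouncer has a discrete, non-degenerate spectrum for every $1<2\alpha\le2$, with or without a minimal length. The fractional dimension appears in the mirror phase and in an even–odd staggering of the levels. Both are given explicitly by (2.7), and the effect of a minimal length is given by (2.9).

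Theorem 1 holds for every level. Theorem 2 is asymptotic, with an error constant that depends on $\alpha$, and we do not obtain a closed form for the lowest levels.

## A Regularity of the wave functions

Let $H_\ell\psi=E\psi$ with $\|\psi\|=1$.

**The bound $\|\psi'\|\le CE^{1/a}$.** Take $\varphi=\psi$ in (2.5), use $-2\langle\psi,\Delta_\tau\psi\rangle=\|\Delta_\tau\psi\|^2$, and drop non-negative terms. This gives
$$\int(|k|^a-E)\,4\sin^2(k\tau/2)\,|\hat\psi|^2dk\le\tau .$$
Let $K_0=(2E)^{1/a}$ and $\tau=1/K$ with $K\ge K_0$. The region $|k|<K_0$ contributes at least $-EK_0^2K^{-2}$. Hence
$$\int_{K\le|k|\le2K}k^2|\hat\psi|^2dk\le C\big(K^{1-a}+EK_0^2K^{-a}\big).$$
Sum over $K=2^jK_0$. Since $a>1$ and $E\ge E_1(0)>0$, we get $\|\psi'\|^2\le CK_0^2$, uniformly in $\ell$.

**The bound $x\psi\in L^2$.** Choose smooth $\chi_R$ that vanishes for $x\le1$, equals $\sqrt x$ on $[2,R]$ and is constant for $x\ge2R$. We require $\chi_R^2\le x_+$, $|\chi_R'|\le C(1+|x|)^{-1/2}$ and $|(\chi_R^2)''|\le C$. Then
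$$|\chi_R(x)-\chi_R(y)|^2\le C\min(|x-y|,|x-y|^2).$$
For real $f$ and $a<2$ it follows that
$$T_0(f,\chi_R^2f)=T_0(\chi_Rf,\chi_Rf)-\frac{J_a}2\iint\frac{(\chi_R(x)-\chi_R(y))^2}{|x-y|^{1+a}}f(x)f(y)\,dx\,dy\ge-C\|f\|^2. \tag{A.1}$$
For $a=2$ the subtracted term is $\|\chi_R'f\|^2$, and the same bound holds.

If $\ell>0$, the form $T_\ell(\psi,\chi_R^2\psi)$ contains in addition $\ell^2T_0(\psi',\chi_R^2\psi')$ and $\ell^2T_0(\psi',(\chi_R^2)'\psi)$. The first is bounded below by (A.1), and the second is bounded, uniformly in $R$. Testing the eigenvalue equation with $\chi_R^2\psi$ thus bounds $\int x\chi_R^2\psi^2$ uniformly in $R$. So $x\psi\in L^2$. Consequently $\psi\in L^1$, and for $\ell=0$ we have $\psi\in D(T)$ with $T\psi=(E-x)\psi$.

**The bound $x\psi'\in L^2$ for $\ell=0$.** Let $f=\Delta_\tau\psi/\tau$ with $\tau<1$. For $\varphi$ supported in $x\ge1$,
$$Q_0(f,\varphi)-E\langle f,\varphi\rangle=\langle\psi_\tau,\varphi\rangle.$$
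Taking $\varphi=\chi_R^2f$ and using (A.1) gives
$$\int(x-E)\chi_R^2f^2\le C\|f\|^2+\|f\|\,\|x\psi_\tau\|.$$
The right side is bounded. Let $R\to\infty$ and then $\tau\to0$.

**The bound $x\psi\in L^1$ for $\ell=0$.** We use the Feynman–Kac formula [20] for the stable process $X$ with exponent $|k|^a$, killed below zero. Let $S=\sup_{t\le1}|X_t|$ for $X_0=0$. It has finite mean because $a>1$. Then
$$(e^{-H_0}x)(y)\le\mathbb E\big[(y+S)e^{-(y-S)_+}\big]\le1+2\,\mathbb ES .$$
Since $|\psi|\le e^Ee^{-H_0}|\psi|$ and the semigroup is symmetric, $\int x|\psi|\le C\int|\psi|<\infty$.

## B Method of reduction to a wedge

In Appendices B–D we take $1<a<2$ and $\ell=0$, and put
$$\omega=\pi/a\in(\pi/2,\pi),\qquad \chi=(2-a)\pi/8,\qquad \lambda=k^a .$$
"The ray" means $\arg k=\omega$. The map $k\mapsto\lambda$ sends the wedge $0<\arg k<\omega$ onto the upper half-plane.

### B.1 An auxiliary function

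We use the following result of [7, Theorems 1.1 and 1.3, Example 6.1]. Define
$$\vartheta(s)=\exp\Big(\frac1\pi\int_0^\infty\frac s{s^2+\xi^2}\log\frac{1-\xi^2}{1-\xi^a}\,d\xi\Big),\qquad \gamma(s)=\frac{\sqrt{a/2}\,\sin(\pi a/2)\,s^a}{\pi\,\vartheta(s)\,(1+s^{2a}-2s^a\cos(\pi a/2))},$$
$$F(t)=\sin(t+\chi)-\int_0^\infty e^{-ts}\gamma(s)\,ds .$$
Then $F$ has Laplace transform $\sqrt{a/2}\,\vartheta(s)/(1+s^2)$. The map $f\mapsto\sqrt{2/\pi}\int_0^\infty F(\xi x)f(x)\,dx$ is unitary on $L^2(0,\infty)$ and turns $T$ into multiplication by $\xi^a$.

Now set
$$P(t)=e^{i(t+\chi)}+P_s(t),\qquad P_s(t)=-\int_0^\infty e^{-ts}(s^{-1}+i)\gamma(s)\,ds,\qquad \zeta=iP'+P=iP_s'+P_s .$$
For $t>0$ we have $\operatorname{Im}P=F$ and $\operatorname{Re}P'=-F$, so $\zeta$ is real there. The Laplace transform of $F$ at $s\to0$ and $s\to\infty$ gives $P(0)=\sqrt{a/2}$.

The function $\gamma$ is analytic for $\operatorname{Re}s>0$. There $|\vartheta(s)|\asymp|1+s|^{1-a/2}$, because the logarithm in its definition differs from $(1-a/2)\log(1+\xi^2)$ by a bounded function. In closed subsectors $\vartheta(s)=1+O(|s|)$ near $0$, because that logarithm is integrable against $\xi^{-2}$.

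Rotating the path of integration, we see that $P_s$ is analytic for $|\arg t|<\pi$. In closed subsectors it is bounded and continuous at $0$, with $P_s'=O(|t|^{a/2-1})$ near $0$. At infinity,
$$P_s(t),\ \zeta(t)=\kappa t^{-a}+O(|t|^{-a-1}),\qquad \kappa=-J_a/\sqrt{2a}. \tag{B.1}$$

We claim that $u_1(r):=P(re^{i\omega})$ is real. For $|\arg s|\le\omega$ let
$$\Phi(s)=\exp\Big(-\frac1\pi\int_0^\infty\frac{\log(1+(s\xi)^a)}{1+\xi^2}\,d\xi\Big).$$
For $s>0$, the boundary value $\Phi(e^{i\omega}s)$ has argument $-\arctan s$ and modulus $\vartheta(s)/\sqrt{1+s^2}$. So it equals $\vartheta(s)/(1+is)$.

Since $P=\sqrt{a/2}-\int_0^tF+iF$, the Laplace transform of $P$ is $\sqrt{a/2}\,(1-\Phi(e^{i\omega}s))/s$. As $P$ is bounded in the wedge, we may rotate $t$ by $\omega$ and $s$ by $-\omega$. The Laplace transform of $u_1$ is then $\sqrt{a/2}\,(1-\Phi(s))/s$, which is real. This proves the claim. By (B.1), $|u_1(r)|\le C(1+r)^{-a}$.

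### B.2 The operator on the ray

For bounded $u$ and $|\arg k|<\omega$ define
$$\mathcal Ku(k)=\frac{\cos\omega}\pi\int_0^\infty u(\rho)\,\partial_\rho\frac{a\rho^{a-1}}{\rho^a+k^a}\,d\rho .$$
Let $d(k)$ be the distance from $k$ to the two rays $\arg k=\pm\omega$. Estimating the kernel directly gives
$$|\mathcal Ku(k)|\le C\|u\|_\infty/d(k). \tag{B.2}$$

Suppose that $u$ is real on $(0,\infty)$, and is bounded and analytic in a sector around that half-line. Rotating the path shows that $\mathcal Ku$ extends across the ray and is $O(1/|k|)$ on the closed wedge. By the Plemelj formula, on the ray
$$\operatorname{Im}\mathcal Ku=\cos\omega\,u'(r),\qquad \operatorname{Re}\mathcal Ku=\sin\omega\,u'(r)-\mathcal Lu(r),$$
where
$$\mathcal Lu(r)=\sin\omega\,u'(r)+\frac{|\cos\omega|}\pi\,{\rm p.v.}\!\int_0^\infty\big(u(r)-u(\rho)\big)\frac{a\rho^{a-2}(\rho^a+(a-1)r^a)}{(\rho^a-r^a)^2}\,d\rho. \tag{B.3}$$
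The kernel is positive, so **$\mathcal Lu\ge0$ at an interior point where $u$ attains its supremum**. We have $\mathcal L1=0$. Integrating by parts and using ${\rm p.v.}\int_0^\infty y^{b-1}(1-y)^{-1}dy=\pi\cot\pi b$, we also find
$$\mathcal Lr^{1/2}=\tfrac12\cot(\omega/2)\,r^{-1/2}. \tag{B.4}$$

**Lemma.** *Let $u$ be as above. Let $Z$ be analytic in the wedge and continuous on its closure minus $0$, with $|Z|\le C(|k|^{-1}+|k|^a)$. Suppose that $Z$ is real for $k>0$, and that on the ray $\operatorname{Im}Z=\cos\omega\,u'$ and $Z=o(|k|^a)$ at infinity. Then $Z-\mathcal Ku$ is a real constant.*

*Proof.* The difference is real for real $\lambda\ne0$, so it extends by reflection to $\mathbb C\setminus\{0\}$. It is $O(|\lambda|^{-1/a})$ at $0$ and $O(|\lambda|)$ at infinity, hence a polynomial of degree at most one. The last hypothesis removes the linear term. ∎

We apply the lemma to two explicit functions. Applied to $\zeta$, it gives
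$$\mathcal Ku_1=\zeta,\qquad \mathcal Lu_1+u_1=0. \tag{B.5}$$
For $u_0(r)=1/(1+r^a)$, it gives
$$\mathcal Ku_0=Y(k):=\cot\omega\,\frac{1+(a-1)k^a-ak^{a-1}}{(1-k^a)^2}. \tag{B.6}$$
Indeed, the numerator has a double zero at $k=1$, and $\operatorname{Im}Y=\cos\omega\,u_0'$ on the ray. In both cases the constant is zero, because both sides vanish at infinity. In particular, $Y$ and $\mathcal Lu_0$ are bounded.

### B.3 The exact equations

Let $H_0\psi=E\psi$ with $\psi$ real and nonzero. Put
$$h=E^{-1-1/a},\qquad \theta(k)=k-\frac{k^{a+1}}{a+1},\qquad V=\theta'=1-k^a,$$
$$w(k)=\int_0^\infty P(E^{1/a}kx)\psi(x)\,dx,\qquad Z=ihw'+Vw. \tag{B.7}$$
Since $(1+x)\psi\in L^1$, the function $w$ is analytic in a slightly larger wedge, bounded, and continuous up to $k>0$ and at $0$. Also $|w'|\le C(1+|k|^{a/2-1})$.

The function $u(r)=w(re^{i\omega})$ is real and tends to $0$ at infinity. It is not identically zero, because the transform with kernel $F$ is unitary. For $k>0$ and $\xi=E^{1/a}k$,
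$$E\operatorname{Im}Z(k)=\int_0^\infty(E-x-\xi^a)F(\xi x)\psi(x)\,dx=0,$$
because $T\psi=(E-x)\psi$. After rescaling, this is (2.8) with $U=\operatorname{Im}w$.

On the ray, $Z=ihe^{-i\omega}u'+(1+r^a)u$. The lemma therefore gives a real constant $B$ such that
$$Z=B+h\mathcal Ku,\qquad (h\mathcal L+1+r^a)u=B. \tag{B.8}$$
The first formula extends $Z$ to $|\arg k|<\omega$.

## C Derivation of the quantization law

We now let $h\to0$. Constants depend only on $a$.

**Step 1: the maximum principle.** Write
$$u=Bu_0+\mu\,u_1(r/h)+u_2,\qquad \delta=|B|h+|\mu|h^a,$$
where the real number $\mu$ is fixed by $u_2(0)=0$. By (B.5) and (B.8),
$$(h\mathcal L+1+r^a)u_2=-Bh\,\mathcal Lu_0-\mu r^au_1(r/h)=O(\delta).$$
By (B.4), the operator on the left maps both $1$ and $(r/h)^{1/2}$ to functions bounded below by a positive constant. Since $u_2$ vanishes at $0$ and at infinity, the maximum principle gives
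$$|u_2(r)|\le C\delta\min\big(1,(r/h)^{1/2}\big). \tag{C.1}$$
In particular $(B,\mu)\ne(0,0)$. From (B.5), (B.6) and (B.8),
$$Z(k)=B+BhY(k)+\mu\zeta(k/h)+h\mathcal Ku_2(k),\qquad |h\mathcal Ku_2|\le Ch\delta/d(k). \tag{C.2}$$

**Step 2: the saddle point.** We have $(e^{-i\theta/h}w)'=-\frac ihe^{-i\theta/h}Z$. Also $e^{-i\theta/h}w\to0$ at infinity in the directions $0<\arg k<\pi/(a+1)$. Hence $w=Ae^{i\theta/h}+w_s$, where
$$A=\frac ih\int_{\mathcal C}e^{-i\theta/h}Z\,dk,\qquad w_s(k)=\frac ih\int_k^{-i\infty}e^{i(\theta(k)-\theta(k'))/h}Z(k')\,dk'. \tag{C.3}$$
The contour $\mathcal C$ runs from $-i\infty$ to $-i$, then along the straight line through $1$ to a point slightly beyond $1$, and then radially to infinity.

On $\mathcal C$ we have $\operatorname{Im}\theta<0$, except at the saddle $k=1$. On $\mathcal C$ and near $1$ we have $|Z|\le C(|B|+|\mu|h^a)$. The derivatives of $-\theta$ of orders two, three and four at $1$ are $a$, $a(a-1)$ and $a(a-1)(a-2)$. The standard saddle-point expansion gives
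$$A=e^{\frac{3\pi i}4-\frac{i\theta(1)}h}\sqrt{\frac{2\pi}{ah}}\Big[(1+ic_1h)Z(1)+ih\,\mathcal DZ+h^2\mathcal D_2Z+O\big(h^3(|B|+|\mu|h^a)\big)\Big]. \tag{C.4}$$
Here $\mathcal D_2$ is a fixed real differential operator evaluated at $k=1$, and
$$c_1=\frac{5(a-1)^2}{24a}-\frac{(a-1)(a-2)}{8a},\qquad \mathcal DZ=\frac{Z''(1)-(a-1)Z'(1)}{2a}=\frac a2\,\partial_\lambda^2Z\big|_{\lambda=1}.$$
This value of $c_1$ is the one in Theorem 2. Since $Y=-a\cot\omega\sum_{j\ge0}\binom{1-1/a}{j+2}(\lambda-1)^j$, we have
$$\mathcal DY=c_2,\qquad \mathcal Dk^{-a}=a. \tag{C.5}$$

**Step 3: the amplitudes.** Put $k'=-ihy$ in $w_s(0)$. The exponential factor becomes $\exp\big(-y+e^{-i\pi a/2}h^ay^{a+1}/(a+1)\big)$. As $\cos(\pi a/2)<0$, it differs from $e^{-y}$ by at most $h^ay^{a+1}e^{-y}$.

By (C.1), $|h\mathcal Ku_2(-ihy)|\le C\delta y^{-1/2}$. Also $\int_0^\infty e^{-y}\zeta(-iy)\,dy=P_s(0)$, since the integrand is $-\partial_y[e^{-y}P_s(-iy)]$. Therefore $w_s(0)=B+\mu P_s(0)+O(\delta)$. Comparing with $w(0)=B+\mu P(0)$, we get
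$$A=\mu e^{i\chi}+O(\delta). \tag{C.6}$$

On the other hand, (C.4) gives $|A|=\sqrt{2\pi/ah}\,(|B|+O(\delta))$. So $|B|\asymp h^{1/2}|\mu|$ for small $h$, and we may normalize $\psi$ so that $\mu=1$. Then $\delta=O(h^{3/2}+h^a)=O(h)$.

Let $B_*=B+\kappa h^a$ and $\sigma=\operatorname{sgn}B_*$. By (C.2), (C.4) and (C.6),
$$|A|=1+O(h),\qquad Z(1)=B_*+O(h^{3/2}),\qquad B_*=\sigma\sqrt{\frac{ah}{2\pi}}\,\big(1+O(h)\big). \tag{C.7}$$

**Step 4: the phase at the corner.** The map $\theta$ preserves both sides of the wedge near $0$. Hence $w_1=P(\theta/h)$ is an exact local solution: it is real on the ray, and $ihw_1'+Vw_1=V\zeta(\theta/h)$ is real for small $k>0$.

On the positive axis, both $w$ and $w_1$ satisfy $h\operatorname{Re}w'=-V\operatorname{Im}w$. It follows that $\operatorname{Im}(ww_1')=(\operatorname{Re}w\operatorname{Im}w_1)'$ there. Let $\Gamma_r$ be the arc from $r$ to $re^{i\omega}$. Cauchy's theorem gives, for small $r$,
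$$\operatorname{Im}\int_{\Gamma_r}w\,dw_1+\operatorname{Re}w(r)\operatorname{Im}w_1(r)=0. \tag{C.8}$$

To evaluate this we need $w_s$ on the arc. Let $\epsilon=(\pi-\omega)/2$. Fix $R_1$ with $R_1^a\le\frac12\sin\epsilon$, and fix $R$ sufficiently small compared with $R_1$. Let $R/4\le|k|\le2R$ and $-\epsilon/2\le\arg k<\omega$.

In (C.3), follow the half-line $k'=k+se^{-i\epsilon}$ up to the circle $|k'|=R_1$. Then follow that circle clockwise to $-iR_1$, and continue down the imaginary axis. The last two pieces contribute $O(e^{-1/Ch})$. On the first piece,
$$\operatorname{Im}\big(\theta(k')-\theta(k)\big)\le-\tfrac12s\sin\epsilon,\qquad |k'|\ge R/C,\qquad d(k')\ge(d(k)+s)/C .$$
By (B.1) and (C.2), there $Z=B+\kappa h^ak'^{-a}+O\big(h^{3/2}+h^2/(d(k)+s)\big)$. Integrating the first two terms by parts, we obtain
$$w_s(k)=\frac{B_*}{1-\lambda}+\frac{\kappa h^a}\lambda+O\Big(h^{3/2}+h\log\big(1+h/d(k)\big)\Big). \tag{C.9}$$
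The integral of this error over an arc is $O(h^{3/2})$.

Similarly, $w_1=e^{i\chi}e^{i\theta/h}+w_{1s}$, where by (B.1)
$$w_{1s}=\kappa h^a\lambda^{-1}\Big(1-\frac\lambda{a+1}\Big)^{-a}+O(h^{a+1}).$$
By Cauchy's estimate this formula may be differentiated.

Insert both decompositions into (C.8) and average over $r\in[R/2,R]$ with a smooth compactly supported weight. There are three kinds of terms.

* **Two waves.** These integrate exactly and give $-\frac12\operatorname{Im}(Ae^{-i\chi})+O(e^{-1/Ch})$.

* **One wave.** These are $O(h^N)$ for every $N$. For $\arg k\ge\epsilon/4$ the wave is exponentially small. For $0\le\arg k\le\epsilon/4$, the functions $w_s$ and $w_{1s}$ are bounded and analytic in a fixed neighbourhood, $\operatorname{Im}\theta\ge0$ and $\theta'\ne0$. So we can integrate by parts in $r$ repeatedly.

* **No wave.** The endpoint term is $O(h^{a+3/2})$. The arc is a half-circle in $\lambda$, and the leading integrand is meromorphic and real on the real axis. The imaginary part of its integral is therefore $\pi$ times the residue at $0$:
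$$\pi\kappa h^a\operatorname*{Res}_{\lambda=0}\Big(\frac{B_*}{1-\lambda}+\frac{\kappa h^a}\lambda\Big)\Big(-\frac1{\lambda^2}+\frac a{2(a+1)}+O(\lambda)\Big)=\pi\kappa h^a\Big(-B_*+\frac{a\kappa h^a}{2(a+1)}\Big).$$
The error is $O(h^{a+3/2})$.

Using (C.6) and (C.7), we conclude that, modulo $2\pi$,
$$\arg A=\chi-\sigma\kappa\sqrt{2\pi a}\,h^{a+1/2}+\frac{\pi a\kappa^2}{a+1}h^{2a}+O(h^{a+3/2}). \tag{C.10}$$

**Step 5: comparison of phases.** By (C.2), (C.5) and Cauchy's estimate,
$$\mathcal DZ=c_2Bh+a\kappa h^a+O(h^{5/2}+h^{a+1}).$$
By (C.7), $B/Z(1)=1+O(h^{a-1/2}+h)$. The numbers $Z(1)$, $\mathcal DZ$ and $\mathcal D_2Z$ are real, so (C.4) gives, modulo $2\pi$,
$$\arg A=\frac{3\pi}4-\frac{\theta(1)}h+\arg\sigma+c_1h+c_2h^2+\sigma\kappa\sqrt{2\pi a}\,h^{a+1/2}+O(h^3+h^{a+3/2}).$$
Equate this with (C.10), and insert $\theta(1)=a/(a+1)$ and $\kappa=-J_a/\sqrt{2a}$. We find that for every large eigenvalue $E_n$ there is an integer $j_n$, with $\sigma=(-1)^{j_n+1}$, such that
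$$\frac a{(a+1)h}=\pi\Big(j_n-\frac12+\frac a8\Big)+c_1h+(-1)^{j_n}2\sqrt\pi J_ah^{a+1/2}+c_2h^2-\frac{\pi J_a^2}{2(a+1)}h^{2a}+O(h^3+h^{a+3/2}). \tag{C.11}$$

Appendix D shows that $j_n=n$ for large $n$. Then $h=\Lambda_n^{-1}+O(n^{-3})$. Substituting this on the right of (C.11) and raising to the power $a/(a+1)$ gives (2.7).

## D Numbering of the levels

Put $\nu_n=\frac a{(a+1)\pi}E_n^{1+1/a}$. By (C.11), $\nu_n=j_n-\frac12+\frac a8+o(1)$. The gap bound in Theorem 1 gives $\nu_{n+1}-\nu_n\ge1/C$, so $j_{n+1}>j_n$ for large $n$. Hence $\nu_n-n$ has a limit $L\in\mathbb R\cup\{+\infty\}$. We must show that $L=\frac a8-\frac12$.

Let $q_t$ be the density of the stable process at time $t$, so that $q_1(0)=\Gamma(1+1/a)/\pi$. Let $X$ now denote its bridge from $0$ to $0$ in unit time. Integrate the diagonal of the Feynman–Kac kernel [20] over the starting height. By scaling,
$$\sum_ne^{-tE_n}=\frac{q_1(0)}{t^{1+1/a}}\,\mathbb E\,e^{-t^{1+1/a}\mathcal A},\qquad \mathcal A=\int_0^1\big(X_s-\inf X\big)\,ds. \tag{D.1}$$
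For $a=2$ this is the known relation between Airy zeros and the area of the Brownian excursion [21].

By symmetry, $\mathbb E\mathcal A=\mathbb E\sup X$. Kac's identity [22] states that the partial sums $S_j$ of exchangeable integrable variables satisfy
$$\mathbb E\max(0,S_1,\dots,S_N)=\sum_{j\le N}\mathbb ES_j^+/j .$$
Apply it to the increments of the bridge on dyadic grids, and pass to the limit using $\mathbb EX_s^+\le Cs^{1/a}$. This gives
$$q_1(0)\,\mathbb E\mathcal A=\int_0^1\frac{ds}s\int_0^\infty x\,q_s(x)q_{1-s}(x)\,dx .$$

The inner integral is symmetric under $s\leftrightarrow1-s$, so $1/s$ may be replaced by $1/(2s(1-s))$. It is also unchanged when both times are multiplied by the same factor. With $\rho=s/(1-s)$ we get
$$q_1(0)\,\mathbb E\mathcal A=\frac12\int_0^\infty q_1(x)\Big[\int_0^\infty x\,q_\rho(x)\frac{d\rho}\rho\Big]dx=\frac12\cdot\frac12\cdot\frac a2=\frac a8 ,$$
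since the bracket equals $a\int_0^\infty q_1=a/2$ by scaling. Thus, as $t\to0$,
$$\sum_ne^{-tE_n}=q_1(0)\,t^{-1-1/a}-\frac a8+o(1). \tag{D.2}$$

Now let $f(\nu)=\exp\big[-((a+1)\pi\nu_+/a)^{a/(a+1)}\big]$ and $\varepsilon=t^{1+1/a}$. Then $e^{-tE_n}=f(\varepsilon\nu_n)$ and $\int_0^\infty f=q_1(0)$. Since $f'\in L^1$, the Euler–Maclaurin formula and the Riemann–Lebesgue lemma give, for each fixed $b$,
$$\sum_{n\ge1}f\big(\varepsilon(n+b)\big)=q_1(0)/\varepsilon-b-\tfrac12+o(1).$$
The function $f$ is non-increasing, and changing finitely many $\nu_n$ alters the sum by $o(1)$. Comparing with $b<L$ and with $b>L$ shows that the constant term in (D.2) is $-L-\frac12$. Hence $L=\frac a8-\frac12$, and $j_n=n$ for large $n$. This completes the proof of Theorem 2. ∎

## E The Riemann–Liouville derivative

With the principal value of $(-i)^a$, the equation of [1] reads
$$e^{-i\pi a/2}\,{}_{-\infty}^{\ \ R}D_x^a\psi+x\psi=E\psi\quad(x>0),\qquad \psi=0\quad(x<0). \tag{E.1}$$

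**Proposition.** *For $1<a<2$, the energies $E\in\mathbb C$ for which (E.1) has a bounded nonzero solution have no finite accumulation point, and each is non-degenerate.*

*Proof.* The difference of the two sides of (E.1) is a distribution supported at $0$. So the Laplace transform $f$ of $\psi$ satisfies
$$(e^{-i\pi a/2}s^a-E)f-f'=K(s),$$
with $K$ a polynomial. Since $|f(s)|\le C/\operatorname{Re}s$, we have $K=O(s^{a-1})$ as $s\to+\infty$, and $K$ is constant.

Put $\Omega=e^{-i\pi a/2}s^{a+1}/(a+1)-Es$, so that $(e^{-\Omega}f)'=-Ke^{-\Omega}$. The function $e^{-\Omega}$ decays along two directions in the right half-plane. One is $\varphi_1=\pi a/(2a+2)$, and the other is any $\varphi_2$ slightly larger than $-\pi/2$. Therefore
$$f(s)=Ke^{\Omega(s)}\int_s^{\infty e^{i\varphi_j}}e^{-\Omega},\qquad j=1,2 .$$
Thus $K$ determines $\psi$, which proves non-degeneracy.

If $\psi\ne0$, then $K\ne0$, and $E$ is a zero of the entire function
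$$\Delta(E)=\int_{\infty e^{i\varphi_2}}^{\infty e^{i\varphi_1}}e^{-\Omega}ds.$$
Rotating $\varphi_2$ to $\varphi_1-2\pi/(a+1)$ shows that $\Delta(0)$ is a nonzero multiple of $1-e^{-2\pi i/(a+1)}$. Hence $\Delta\not\equiv0$, and its zeros are isolated. ∎

Laplace transforms lead to functions of this type also for one-sided stable processes [23].
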